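\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\mur}{\mu_{\mathrm r}}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\tE}{\tilde E}

\title{Non-local amplitude equation at the tricritical point\\ of the Rosensweig instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the amplitude equation for ridges on a deep magnetic fluid beyond third order and give a rigorous bound on its error. The equation is non-local for every permeability. At the tricritical permeability $\mur\approx3.535$ the non-local term is of leading order and overcomes the saturating quintic term. As a result the Eckhaus band closes into a bounded region, and the flat surface fails to minimize the energy below threshold even where periodic ridges bifurcate supercritically. We prove that the exact surface equation has solitary solutions in a parameter range in which the local amplitude equation has none.
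\end{abstract}

\section*{Introduction}

Close to the onset of a pattern, the sign of the cubic coefficient in the amplitude equation decides whether the transition is soft or hard \cite{CH}. Where this coefficient vanishes, at a {\em tricritical} point, the decision passes to terms that are otherwise small corrections.

With long range interactions some of these terms may be {\em non-local}. A familiar example is the mean flow term for waves on deep water \cite{Dysthe,ADG}. Agafontsev, Dias and Kuznetsov \cite{ADK,ADK2} formally derived an envelope equation containing such a term for interfacial waves near a critical density ratio, and computed its solitons numerically. In their problem the quintic and the non-local term are both focusing. Model equations of this type are studied mathematically in \cite{GL,EKK}.

For the Rosensweig instability of a magnetic fluid \cite{CR}, Friedrichs and Engel \cite{FE} obtained a closed non-local surface equation and showed that its third order amplitude equation is {\em local}. The cubic coefficient changes sign at $\mur\approx3.535$, a value taken since \cite{ZS} as the border between soft and hard onset of ridges. Fifth order expansions of the one-dimensional profile without slow modulation go back to \cite{ELLMC}, the dependence of the cubic coefficient on the wavenumber to \cite{FE01}, and dynamic terms were derived in \cite{BPB}. Existence theorems cover periodic patterns \cite{GH} and, for finite depth and a cubic coefficient of subcritical sign, localized ridges \cite{GLS}.

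In this letter we show that locality is lost at the next order, and that at the tricritical point it is lost at leading order. We determine the coefficients of the resulting equation and bound its error. It has the same form as the equation of \cite{ADK}, but here the quintic term saturates and competes with the non-local one. The non-local term wins by a narrow margin. This has three consequences, which we prove for the exact surface equation: ridges suffer a modulational instability at finite wavenumber, the hard onset extends to permeabilities below $3.535$, and solitary ridges exist on the supercritical side of the tricritical point.

As in \cite{FE} we consider only profiles that depend on one horizontal coordinate. Such profiles can be selected by a tangential field \cite{F02}. All statements on stability and energy refer to this class.

\section*{Basic equations}

An infinitely deep fluid of constant relative permeability $\mur>1$ fills the region $z<\zeta(y)$. Lengths are measured in units of the capillary length and the vertical field $H_{\mathrm Z}$ in units of its critical value. The parameters are
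\[
\eps=H_{\mathrm Z}^2-1,\qquad \eta=\frac{\mur-1}{\mur+1},
\]
and $\eta$ is kept in a compact subset of $(0,1)$. The Hilbert transform $\cH$ has the symbol $i\,\mathrm{sgn}\,k$, and $|D|=-\partial_y\cH$ has the symbol $|k|$. Primes denote derivatives and $\langle f_1,f_2\rangle=\int f_1f_2\,dy$.

With the chord slope $m=[\zeta(y)-\zeta(y-t)]/t$ we define
\[
\mathcal C_nf=\mathrm{p.v.}\!\int\frac{dt}{\pi t}\,m^nf(y-t),\qquad
\mathcal S=\sum_{n\ge0}(-1)^n\mathcal C_{2n},\qquad
\mathcal T=\sum_{n\ge0}(-1)^n\mathcal C_{2n+1}.
\]
The exact equations of \cite{FE} for the surface and the normalized magnetic flux $q$ through it are
\begin{gather}
q=1+\eta\cK q,\qquad \cK=\mathcal T-\zeta'\mathcal S,\label{q}\\
\cF(\zeta):=\zeta-\frac{\zeta''}{(1+\zeta'^2)^{3/2}}
-\frac{1+\eps}{\eta}\left[\frac{q^2}{1+\zeta'^2}
+\frac{\big(\eta(1+\zeta'^2)\mathcal Sq+\zeta'q\big)^2}{(1-\eta^2)(1+\zeta'^2)}-1\right]=0.\label{F}
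\end{gather}

Since $m=\int_0^1\zeta'(y-st)\,ds$, the operator $\mathcal C_n$ is a multilinear Fourier multiplier with the symbol
\[
-i\prod_{l=1}^n(ik_l)\int_{[0,1]^n}\mathrm{sgn}\Big(k_0+\sum_l s_lk_l\Big)\,d^ns,
\]
where $k_0$ is the wavenumber of $f$. Its modulus is at most $\prod_{l\geq1}|k_l|$. Solving (\ref{q}) by the Neumann series therefore gives
\begin{equation}\label{series}
\cF(\zeta)=\cL_\eps\zeta+\sum_{n\ge2}\cF_n(\zeta),\qquad \cL_\eps=1-2(1+\eps)|D|-\partial_y^2,
\end{equation}
where $\cF_n$ is $n$-linear and its symbol is bounded by $C^n\prod(1+|k_l|)^2$. Here and below $C$ denotes various constants. Put $\|\zeta\|_W=\int(1+|k|)^2|\hat\zeta|\,dk$. By Young's inequality the Fourier transform of (\ref{series}) converges in $L^1\cap L^2$ whenever $\zeta$ lies in the Sobolev space $H^2$ and $\|\zeta\|_W$ is small. No smallness of the $H^2$ norm is needed.

The problem is variational \cite{Gai,GLS}. In the present variables $\cF=\delta E/\delta\zeta$ with
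\begin{equation}\label{E}
E=\int\Big[\frac{\zeta^2}2+\sqrt{1+\zeta'^2}-1\Big]dy-(1+\eps)T,\qquad
T=\frac{\langle\zeta,q-1\rangle}{\eta}=\sum_{l\ge0}\eta^l\langle\zeta,\cK^{l+1}1\rangle .
\end{equation}
To see this, write the potential for unit applied field as $z+\phi_{\mathrm a}$ in the air and $z/\mur+\phi_{\mathrm f}$ in the fluid. The pair $(\phi_{\mathrm a},\phi_{\mathrm f})$ minimizes $\int_{\mathrm a}|\nabla\phi_{\mathrm a}|^2+\mur\int_{\mathrm f}|\nabla\phi_{\mathrm f}|^2$ subject to $\phi_{\mathrm f}-\phi_{\mathrm a}=(1-1/\mur)\zeta$ on the surface. By Green's formula the minimum is $(1-1/\mur)\eta T$. By Hadamard's formula its variation is $(1-1/\mur)\int(B_n^2+\mur H_t^2-1)\,\delta\zeta\,dy$, where $B_n$ is the normal induction and $H_t$ the tangential field. The three terms of this integrand are those of the square bracket in (\ref{F}). This proves the claim for smooth $\zeta$ of compact support, and the general case follows by continuity.

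For explicit calculations we use
\[
\cK f=-\partial_y\int\frac{dy_1}\pi\,f(y_1)\arctan\frac{\zeta(y)-\zeta(y_1)}{y-y_1}.
\]
Expanding the arctangent gives $\cK=\cK_1+\cK_3+\dots$, where for odd $n$
\begin{align}
\cK_nf&=\frac1{n!}\,\partial_y\sum_{l=0}^n(-1)^l\binom nl\zeta^{n-l}|D|^{n-1}\cH(\zeta^lf),\label{Kn}\\
\langle\zeta,\cK_nf\rangle&=-\frac1{(n+1)!}\sum_{l=0}^n(-1)^l\binom{n+1}l\langle\zeta^{n+1-l},|D|^n(\zeta^lf)\rangle.\label{zKn}
\end{align}
In (\ref{E}) the operator $\cK_1$ acts only on the constant $1$ or on a derivative. Hence every term of $E$ has a symbol that is a polynomial in partial sums of the wavenumbers and their moduli. In particular these symbols are locally Lipschitz continuous.

With $\psi=\zeta|D|\zeta-\frac12|D|\zeta^2$ one has $\cK_11=|D|\zeta$, $\cK_1|D|\zeta=|D|\psi$ and $\langle\zeta,\cK_1f\rangle=\langle\psi,f\rangle$. The terms of $T$ of degree two to four are thus
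\begin{equation}\label{T234}
\begin{gathered}
T_2=\langle\zeta,|D|\zeta\rangle,\qquad T_3=\eta\langle\zeta,(|D|\zeta)^2-\zeta'^2\rangle,\\
T_4=\tfrac13\langle\zeta^3,|D|^3\zeta\rangle-\tfrac14\langle\zeta^2,|D|^3\zeta^2\rangle+\eta^2\langle\psi,|D|\psi\rangle .
\end{gathered}
\end{equation}

\section*{Weakly nonlinear analysis}

We use a reduction to a band of wavenumbers, as was done for water waves in \cite{BGW}. Let $\Pi$ project onto $\big||k|-1\big|\le1/8$ and write
\[
\zeta=u+v,\qquad u=\Pi\zeta=A(y)e^{iy}+\mathrm{c.c.},\qquad \rho=|A|^2,\qquad j=\mathrm{Im}(A^*A').
\]
For small $|\eps|$ the symbol of $\cL_\eps$ exceeds $(1+|k|)^2/C$ outside the band. The contraction principle then gives a unique small solution $v(u)$ of $(1-\Pi)\cF(u+v)=0$, with $\|v\|_W\le C\|u\|_W^2$ and $\|v\|_{H^2}\le C\|u\|_W\|u\|_{L^2}$. Small solutions of (\ref{F}) correspond one to one to small critical points of $\tE[A]=E[u+v(u)]$.

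By the method of majorants $\tE=\sum_n\tE_n$, where $\tE_n$ is an $n$-linear form whose symbol is bounded by $C^n$. Since $7/8<1$, for $n\le7$ only terms with equally many factors $A$ and $A^*$ survive. We denote the wavenumbers of these factors by $\xi=(\xi_1,\dots,\xi_n)$. The quadratic term is
\[
\tE_2=\int\big[|A'|^2-2\eps(\rho+j)\big]dy .
\]
In $\tE_4$ and $\tE_6$ we may put $\eps=0$, which changes their symbols by $O(\eps)$.

{\em Fourth order.} From (\ref{T234}), with $\psi$ evaluated at $u$,
\[
\tE_4=-\tfrac18\int u'^4dy-T_4(u)-\tfrac12\langle\cF_2,\cL_0^{-1}\cF_2\rangle,\qquad
\cF_2=-\eta\big[(|D|u)^2-u'^2+2|D|\psi\big].
\]
The second harmonic of $\psi$ cancels exactly, and
\[
\psi=2\rho+2j-|D|\rho,\qquad (|D|u)^2-u'^2=2(A-iA')^2e^{2iy}+\mathrm{c.c.}
\]
So the last term of $T_4$ contributes $-4\eta^2\langle\rho,|D|\rho\rangle$ to $\tE_4$, up to a form with symbol $O(\xi^2)$. The long wave parts of $\langle u^2,|D|^3u^2\rangle$ and $\langle\cF_2,\cL_0^{-1}\cF_2\rangle$ have symbols $O(\xi^2)$ as well.

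What remains has a smooth symbol, symmetric in the two factors $A$ and in the two factors $A^*$. On $\xi_1+\xi_2=\xi_3+\xi_4$ its linear part is a multiple of $\xi_1+\xi_2$ and can be read off from plane waves. For a wave of wavenumber $k$ the energy density is $\rho^2$ times
\[
2k^3-\frac34k^4-\frac{4\eta^2k^4}{(2k-1)^2}=g+3(k-1)+O\big((k-1)^2\big),\qquad g=\frac54-4\eta^2,
\]
in agreement with \cite{FE01}. Hence $\tE_4=\int[g\rho^2+3\rho j-4\eta^2\rho|D|\rho]\,dy$ up to a symbol $O(\xi^2+|\eps|)$.

We note that $v$ contains a mean deflection, equal to $4\eta|D||A|^2$ at leading order. In the scaling of \cite{FE} it is of order $\eps^{3/2}$. It should be added to the third order profile given there, but does not affect the cubic amplitude equation.

{\em Sixth order.} The symbol of $\tE_6$ is bounded. It is Lipschitz near $\xi=0$, because the symbols of $E$ are Lipschitz and the cut-off $\Pi$ is constant near integer wavenumbers. Therefore $\tE_6=h\int\rho^3dy$ up to a symbol $O(|\xi|+|\eps|)$, and $h$ can be computed from periodic profiles. By stationarity in $v$ it suffices to take
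\[
\zeta=a\cos y+b\cos2y+c\cos3y,\qquad a=2|A|,\quad b=O(a^2),\quad c=O(a^3).
\]
The mean of $\zeta$ vanishes, since a vertical shift changes only the gravitational energy. In the rest of this calculation brackets denote averages over a period, and terms $O(a^8)$ are dropped. From (\ref{zKn}),
\begin{align*}
\langle\zeta,\cK_11\rangle&=\tfrac12a^2+b^2+\tfrac32c^2,\\
\langle\zeta,\cK_31\rangle&=\tfrac13\big(\tfrac38a^4+\tfrac{27}4a^2b^2+\tfrac{15}4a^3c\big)-\tfrac14\big(a^4+14a^2b^2+4a^3c\big),\\
\langle\zeta,\cK_51\rangle&=\big(\tfrac1{60}\cdot\tfrac5{16}-\tfrac1{24}\cdot4+\tfrac1{36}\cdot\tfrac{63}8\big)a^6=\tfrac{11}{192}a^6,\\
\langle\zeta,\cK_3\cK_11\rangle&=-\tfrac1{24}\big(5-4\cdot\tfrac{69}8+6\cdot\tfrac{31}4-4\cdot\tfrac{13}4\big)a^4b=-\tfrac16a^4b .
\end{align*}
From (\ref{Kn}), $\cK_31=-\frac14a^3\cos y+O(a^4)$ and
\[
\cK_1\cos y=b\cos y+2c\cos2y,\qquad \cK_1\cos2y=c\cos y,\qquad \cK_1\cos ly=0\quad(l\ge3).
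\]
It follows that
\[
\langle\zeta,\cK_1^21\rangle=\tfrac12a^2b+2abc,\qquad
\langle\zeta,\cK_1\cK_31\rangle=-\tfrac18a^4b,\qquad
\langle\zeta,\cK^31\rangle=\tfrac12a^2b^2 .
\]
On functions of zero mean $\cK=O(a^2)$, so higher powers of $\cK$ do not contribute. Altogether
\begin{equation}\label{Tper}
T=\tfrac12a^2+b^2+\tfrac32c^2-\tfrac18a^4+\tfrac14a^3c+\big(\tfrac12\eta^2-\tfrac54\big)a^2b^2+\tfrac{11}{192}a^6
+\eta\big(\tfrac12a^2b+2abc-\tfrac7{24}a^4b\big).
\end{equation}
There is an independent check. For $\eta=-1$, $T$ is the kinetic energy functional of steady waves on deep water. The stationary points of $\frac14(a^2+b^2+c^2)-\frac12U^2T$ indeed reproduce Stokes' expansions $b=\frac12a^2+\frac{17}{24}a^4$, $c=\frac38a^3$ and $U^2=1+a^2+\frac54a^4$.

Gravity and surface tension contribute
$\frac12a^2+\frac54b^2+\frac52c^2-\frac3{64}a^4-\frac34a^2b^2+\frac3{16}a^3c+\frac5{256}a^6$. At $\eps=0$ the energy density is therefore
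\[
\tfrac14b^2-\tfrac12\eta a^2b+\tfrac5{64}a^4+c^2-\big(2\eta ab+\tfrac1{16}a^3\big)c+\tfrac12(1-\eta^2)a^2b^2+\tfrac7{24}\eta a^4b-\tfrac{29}{768}a^6 .
\]
It is stationary for $b=\eta a^2+O(a^4)$ and $c=(\eta^2+\frac1{32})a^3$, in agreement with \cite{FE}. Its value is then $g\rho^2+h\rho^3$ with
\begin{equation}\label{h}
h=-96\eta^4+\frac{140}3\eta^2-\frac{119}{48}.
\end{equation}

{\em The amplitude equation.} Collecting terms, we are led to the functional
\begin{equation}\label{calE}
\cE=\int\Big[|A'|^2-2\eps(\rho+j)+g\rho^2+3\rho j-4\eta^2\rho|D|\rho+h\rho^3\Big]dy .
\end{equation}
To estimate the omitted forms put $A=\alpha B(\delta y)$ with small $\alpha$ and $\delta$. The wavenumbers sum to zero with appropriate signs, so $\xi^2\le C\sum_{l<n}|\xi_l\xi_n|$. No factor thus carries more than one derivative. In Fourier space we estimate two factors, including the differentiated ones, in $L^2$, and the others by $\|\hat B\|_{L^1}\le C\|B\|_{H^1}$. Apart from a common factor $1/\delta$, the forms of order four, six and higher are bounded on $H^1$ by constants times $\alpha^4(\delta^2+|\eps|)$, $\alpha^6(\delta+|\eps|)$ and $\alpha^8$. We have proved:

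\medskip\noindent
{\em Uniformly for $B$ in bounded subsets of $H^1$, with the spectrum of $A$ in $[-\frac18,\frac18]$,
\begin{equation}\label{err}
\tE-\cE=O\big(\alpha^4\delta^{-1}(\delta^2+\alpha^4+|\eps|)\big).
\end{equation}
The same bound holds for the first and second derivatives with respect to $B$.}
\medskip

The Euler--Lagrange equation of (\ref{calE}) is
\begin{equation}\label{amp}
0=\eps(A-iA')+\frac12A''-g|A|^2A+3i|A|^2A'+4\eta^2A\,|D||A|^2-\frac32h|A|^4A .
\end{equation}
In the standard scaling $\alpha=\delta=|\eps|^{1/2}$, its leading terms form the local equation of \cite{FE}. The non-local term enters at relative order $\delta$, whereas the error is of relative order $\delta^2$. Its coefficient is nonzero for every $\mur>1$.

Near the tricritical point $\eta^2=5/16$ the appropriate scaling is $\alpha^2=\delta$, $g=O(\delta)$, $\eps=O(\delta^2)$. Then $h=131/48+O(\delta)$. Up to a relative error $O(\delta)$ in the sense of (\ref{err}) we obtain
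\begin{equation}\label{tri}
\boxed{\;0=\eps A+\frac12A''-g|A|^2A+3i|A|^2A'+\frac54A\,|D||A|^2-\frac{131}{32}|A|^4A\;}
\end{equation}
in which all terms are of the same order. Completing a square as in \cite{ADK2}, its energy becomes
\begin{equation}\label{Etri}
\int\Big[\big|A'+\tfrac32i\rho A\big|^2-2\eps\rho+g\rho^2+\frac{23}{48}\rho^3-\frac54\rho|D|\rho\Big]dy .
\end{equation}
For $g\ge0$ and $\eps\le0$ all local terms are non-negative. To judge the strength of the non-local term we recall the identity underlying the Calogero--Moser equation \cite{GL}. For $R=|A|$ it reads
\[
\int\big(R'-\tfrac54R\,\cH\rho\big)^2dy=\int\Big[R'^2+\frac{25}{48}\rho^3-\frac54\rho|D|\rho\Big]dy .
\]
A coefficient $25/48$ would thus just compensate the non-local term. The magnetic fluid supplies only $23/48$.

\section*{Stability of ridges and of the flat surface}

Write $A=\sqrt\rho\,e^{i\theta}$, $p=\theta'$ and $\tilde p=p+\frac32\rho$. The first term in (\ref{Etri}) becomes $\rho'^2/4\rho+\rho\tilde p^2$. Periodic ridges of wavenumber $1+p$ have constant $\rho$ and $p$, with
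\[
2\eps=\tilde p^2+3\rho\tilde p+2g\rho+\tfrac{23}{16}\rho^2 .
\]
For perturbations $r$ of $\rho$ and $s$ of $\tilde p$ with wavenumber $\kappa\neq0$, the quadratic part of the energy is
\[
\Big[\frac{\kappa^2}{4\rho}-\frac54|\kappa|+g+\frac{23}{16}\rho\Big]r^2+2\tilde p\,rs+\rho s^2 .
\]
Its determinant is $\frac14(|\kappa|-\frac52\rho)^2+g\rho-\frac18\rho^2-\tilde p^2$. The most dangerous modulation has the {\em finite} wavenumber $\kappa=\frac52\rho$. According to (\ref{tri}), ridges are strictly stable if and only if
\begin{equation}\label{balloon}
\Big(p+\frac32\rho\Big)^2+\frac{\rho^2}8<g\rho .
\end{equation}
For $\rho\ll g$ this reduces to the Eckhaus condition $p^2<2\eps/3$ of \cite{FE}. Without the non-local term, $+\rho^2/8$ would be replaced by $-23\rho^2/16$ and the stable region would be unbounded. With it the region is an ellipse, which shrinks to a point as $g\to0$ and is empty for $g\le0$. The ridges with $\tilde p=0$, which have the least energy at given amplitude, become unstable at $\rho=8g$, that is at $\eps=54g^2$.

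The instability carries over to the exact equations. The reduction and the bound (\ref{err}) hold equally for periodic profiles, with Fourier sums in place of integrals. Fix values of $g/\delta$, $p/\delta$ and $\rho/\delta>0$ at which (\ref{balloon}) is strictly reversed. By translation invariance a plane wave is a critical point of $\tE$ as soon as $\partial_\rho\tE=0$. By (\ref{err}) and the intermediate value theorem, this holds for an $\eps$ within $O(\delta^3)$ of the value above. Choose $\kappa=(1+p)/n$, where $n$ is the integer closest to $2(1+p)/5\rho$. By (\ref{err}) the second variation remains indefinite. Hence {\em for small $\delta$ the exact ridge pattern is not a local minimum of $E$ among profiles with $n$ times its period}.

Next consider the flat surface, which is linearly stable for $\eps<0$. For an envelope $B(Y)$ with $\rho=|B|^2$ we put
\[
M=\int\rho,\quad Q=\int\rho^2,\quad V=\frac{23}{48}\int\rho^3,\quad N=\int\rho|D|\rho,\quad K=\int\big|B'+\tfrac32i\rho B\big|^2,
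\]
and $G=K-\frac54N+V$. Let $B_0$ be the envelope with $\rho=\frac43(1+Y^2)^{-2}$ and phase gradient $-\frac32\rho$. The Fourier transform of this $\rho$ is $\frac{2\pi}3(1+|k|)e^{-|k|}$, and elementary integrals give
\begin{equation}\label{trial}
M=\frac{2\pi}3,\quad Q=\frac{5\pi}9,\quad K=\frac\pi3,\quad N=\frac\pi2,\quad V=\frac{161\pi}{576},\quad G=-\frac{7\pi}{576}.
\end{equation}
Take $A=\delta^{1/2}B_0(\delta y)$ and project it onto the band. The projection changes $B_0$ by less than any power of $\delta$. By (\ref{err}) the exact energy of $u+v(u)$ is
\[
E=\pi\Big[-\frac7{576}\delta^2+\frac59g\delta-\frac43\eps\Big]+O(\delta^3).
\]
For small $\delta$ this is negative whenever $|g|\le\delta/100$ and $|\eps|\le\delta^2/400$. Fixing one such $\delta$, we conclude:

\medskip\noindent
{\em In a full neighbourhood of the tricritical point in the $(\eps,\mur)$ plane there are small localized deformations with lower energy than the flat surface.}
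\medskip

This neighbourhood includes points with $\eps<0$ and $g>0$. There the flat surface is only metastable, although periodic ridges bifurcate supercritically. The zero of $g$ therefore does not mark the border between soft and hard onset.

\section*{Solitary ridges}

We now take $\eps=-\delta^2/2$, $g=\nu\delta$ with $\nu\ge0$, and $A=\delta^{1/2}B(\delta y)$. Let $X_\delta\subset H^1$ be the space of functions with spectrum in $|k|\le1/8\delta$, and let $\|\cdot\|$ be the $H^1$ norm. By (\ref{err}), $J_\delta=\delta^{-2}\tE$ differs on bounded subsets of $X_\delta$ by $O(\delta)$ in $C^1$ from
\[
J=G+\nu Q+M .
\]
We construct a critical point of $J_\delta$ by a mountain pass argument \cite{AR}. As in \cite{BJ}, the deformation is confined to a bounded set, so that no uniqueness or non-degeneracy of the solutions of (\ref{tri}) is required. By compactness it suffices to consider a sequence $\delta\to0$ along which $g/\delta$ converges. We denote the limit by $\nu$. Constants may depend on it.

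Write $B=\tilde B\exp(-\frac32i\int_{-\infty}^Y\rho)$, so that $K=\int|\tilde B'|^2$. Let $B_{s,\lambda}$ be the envelope obtained by replacing $\tilde B$ with $\sqrt{s\lambda}\,\tilde B(\lambda Y)$. Then
\begin{equation}\label{scal}
J(B_{s,\lambda})=\lambda^2\big(sK-\tfrac54s^2N+s^3V\big)+\lambda s^2\nu Q+sM .
\end{equation}
We shall use the elementary bounds
\begin{equation}\label{ineq}
\sup\rho\le\sqrt{MK},\qquad N\le2\sqrt{QK\sup\rho}\le2MK,\qquad \|B\|^2\le C(M+K+V).
\end{equation}
We also need the sharp inequality $\int|f|^6\le\frac4{\pi^2}(\int|f|^2)^2\int|f'|^2$ \cite{Nagy}. It gives
\begin{equation}\label{nagy}
V\le\tfrac{23}{27}K\qquad\text{if } M\le2\pi/3 .
\end{equation}

{\em The pass level.} Define
\[
\ell=\inf_{G(B)<0}\Big[M+\frac{\nu^2Q^2}{4|G|}\Big].
\]
By (\ref{trial}) $\ell$ is finite, and $\ell\le2\pi/3$ if $\nu=0$. By (\ref{ineq}), $G<0$ implies $M>2/5$, so $\ell\geq2/5$.

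By a path we mean a continuous curve in $H^1$ from $0$ to a point with $J<0$. Every path has $\max J\ge\ell$. Indeed, $2G+\nu Q$ is negative at the end point. At the infimum of the times at which it is negative we have $2G+\nu Q=0$, $B\ne0$ and $J=M+\nu Q/2$. For $\nu>0$ this is a value of the bracket defining $\ell$. For $\nu=0$ it is a limit of such values.

Conversely, there are paths {\em inside a fixed ball} with $\max J$ arbitrarily close to $\ell$. Take $B$ with $G<0$ that almost attains the infimum, and with $M\le2\pi/3$ if $\nu=0$. The bracket is invariant under $B\to B_{1,\lambda}$, so we may assume $Q=1$. Then $K+V<\frac54N\le\frac52M^{1/4}K^{3/4}$, which bounds $K$ and $V$. In (\ref{scal}) first raise $s$ from $0$ to $1$ at a very small $\lambda$, so that $J\le M+O(\lambda)$. Then raise $\lambda$ at $s=1$, so that $J\le M+\nu^2/4|G|$. There are two cases.

If $\nu>0$, then $|G|\ge\nu^2/4(\ell+1)$, and $J$ turns negative at a bounded value of $\lambda$.

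If $\nu=0$, stop at $\lambda^2K=216M$ and raise $s$ to $26/23$. On this last piece $\frac54N>K+V$ and (\ref{nagy}) give
\[
J\le\lambda^2s(1-s)(K-sV)+sM\le sM(9-8s)\le M,
\]
and $J<0$ at its end. In both cases $M$, $K$ and $V$ stay uniformly bounded along the path.

{\em Bounds on critical points.} A critical point $B\neq0$ of $J$ lies in $H^2$. It solves $B''=B+f_1B'+f_0B$ with coefficients $f_0,f_1$ that vanish at infinity, so $B$, $B'$ and $B''$ decay exponentially. We may therefore differentiate (\ref{scal}) at $s=\lambda=1$. The two resulting identities are equivalent to
\begin{equation}\label{poh}
2G+\nu Q=0,\qquad K=V+\nu Q+M .
\end{equation}
In particular $J=M+\nu Q/2>0$. If the non-local term is deleted from $G$, the first identity forces $B=0$. Thus {\em the local amplitude equation has no solitary solutions for $\nu\ge0$}.

Suppose that $J(B)\le\ell$. For $\nu=0$, (\ref{nagy}) and (\ref{poh}) give $K\le\frac{27}4M$. For $\nu>0$ we have $Q\le2\ell/\nu$ and $V\le Q\sqrt{MK}$, so (\ref{poh}) again bounds $K$. In both cases $\sup\rho$ is bounded, so $Q$, $V$ and $K$ are all at most $CM$. Hence there is a constant $C_1$ with
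\begin{equation}\label{apriori}
\|B\|^2\le C_1J(B)
\end{equation}
for all critical points with $J\le\ell$.

This bound extends to almost critical points: every bounded sequence with $J(B_n)\to\ell$ and $J'(B_n)\to0$ satisfies
\begin{equation}\label{PS}
\limsup\|B_n\|^2\le C_1\ell .
\end{equation}
The proof is the splitting argument of concentration compactness \cite{Lions}, which rests on two facts.

First, on bounded sets the non-quadratic terms of $J$ are $O(\|B\|^2\sup\rho)$. So a bounded sequence with $J'\to0$ either tends to zero or, after translations, has a subsequence with a nonzero weak limit. Also, the norms of nonzero critical points are bounded from below.

Second, let $B$ be fixed and $b_n\rightharpoonup0$. Every multilinear term of $J$ that contains both $B$ and $b_n$ tends to zero, uniformly for bounded remaining arguments. Indeed, either it can be estimated by $Bb_n$ or $B'b_n$, which tend to zero in $L^2$, or $b_n$ stands under $\partial_Y$ or $|D|$ and $B$ does not. In the latter case a weakly null factor is paired with one from a compact subset of $L^2$. Consequently weak limits are critical points, and $J$, $J'$ and $\|\cdot\|^2$ split additively when a weak limit is subtracted.

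Subtracting weak limits repeatedly, we exhaust a subsequence in finitely many steps. This yields critical points $B^{(l)}$ with $\sum J(B^{(l)})=\ell$ and $\sum\|B^{(l)}\|^2=\lim\|B_n\|^2$. Each has $0<J\le\ell$, and (\ref{PS}) follows from (\ref{apriori}).

{\em Passage to the exact problem.} Choose $R>\sqrt{C_1\ell}$ so that the paths constructed above lie in the ball $\|B\|<R$. There is a $\beta\in(0,\ell)$ such that, for small $\delta$ and $B\in X_\delta$,
\begin{equation}\label{shell}
\|J_\delta'(B)\|\ge\beta\qquad\text{if }R\le\|B\|\le R+1\text{ and }|J_\delta(B)-\ell|\le\beta .
\end{equation}
Otherwise there would be a sequence in this shell with $\delta\to0$ and $J\to\ell$, along which the component of $J'$ in $X_\delta$ tends to zero. The orthogonal component also tends to zero. It comes only from the nonlinear terms, which are bounded in $L^2$, so their part with $|k|>1/8\delta$ is $O(\delta)$ in $H^{-1}$. This contradicts (\ref{PS}).

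Put $\gamma=\beta/3$ and fix one of the paths with $\max J<\ell+\gamma$. For small $\delta$ its projection onto $X_\delta$ has $\max J_\delta<\ell+\gamma$, and $J$ and $J_\delta$ are negative at its end. Moreover $|J_\delta-J|<\gamma/2$ for $\|B\|\le R+1$.

Suppose that $\|J_\delta'\|$ had a positive lower bound on the set
\[
Z=\{B\in X_\delta:\ \|B\|\le R+1,\ |J_\delta(B)-\ell|\le\gamma\}.
\]
Move every point of the projected path by steepest descent until $J_\delta\le\ell-\gamma$. No point can cross the shell, because by (\ref{shell}) that would lower $J_\delta$ by at least $\beta>2\gamma$. The end points do not move, and the stopping time is bounded and continuous. The result is a path with $\max J<\ell$, which is impossible. Hence, for each small $\delta$, there is a sequence $B_n\in Z$ with $J_\delta'(B_n)\to0$.

We have $J_\delta\ge2\ell/3$ on $Z$, while $J_\delta(B)-\frac12J'_\delta(B)B=O(\sup\rho)+o(1)$ as $\delta\to0$. Thus $\sup|B_n|\ge1/C$ for large $n$, with $C$ independent of $\delta$. After translating the surface, $|B_n(0)|\ge1/C$. The corresponding profiles $\zeta_n$ are bounded in $H^2$, satisfy $\|\zeta_n\|_W=O(\delta^{1/2})$, and have $\cF(\zeta_n)\to0$ in $L^2$. Let $\zeta$ be a weak limit. It obeys the same bounds, and its envelope $B_\delta$ has $|B_\delta(0)|\ge1/C$.

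It remains to pass to the limit in (\ref{series}). The series converges uniformly in $n$. Each of its terms is built from products in $H^1$, differentiation, the linear operator $\mathcal C_0=-\cH$, and the operators $\mathcal C_l$ with $l\ge1$. For bounded $\zeta_n\in H^2$ and $f_n\in H^1$, the integrand of $\mathcal C_lf_n$, symmetrized in $t$, is dominated by $C\min(|t|^{-1/2},t^{-2})$. Weak convergence of $\zeta_n$ and $f_n$ therefore gives pointwise convergence of $\mathcal C_lf_n$, and hence weak convergence in $H^1$. So every term is weakly continuous and $\cF(\zeta)=0$.

By the uniqueness of $v$, $\zeta=u+v(u)$ with $\|v\|_W=O(\delta)$. Finally $J_\delta'(B_\delta)=0$ implies $J'(B_\delta)\to0$, so weak limits of $B_\delta$ as $\delta\to0$ are nonzero critical points of $J$. We have proved:

\medskip\noindent
{\em For every $\nu_0>0$ there are $\delta_0,C>0$ such that, for $0<\delta<\delta_0$, $\eps=-\delta^2/2$ and $0\le\frac54-4\eta^2\le\nu_0\delta$, the exact equations (\ref{q}), (\ref{F}) have a solution $\zeta\in H^2\cap C^2$ of the form
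\[
\zeta(y)=\delta^{1/2}\big[B_\delta(\delta y)e^{iy}+\mathrm{c.c.}\big]+O(\delta),\qquad \|B_\delta\|\le C,\quad |B_\delta(0)|\ge1/C,
\]
uniformly in $y$. If $\delta\to0$ and $g/\delta\to\nu$, a subsequence of $B_\delta$ converges locally uniformly to a nonzero $H^1$ solution of (\ref{tri}) with $\eps$ replaced by $-1/2$ and $g$ by $\nu$.}
\medskip

The height of these ridges is of order $|\eps|^{1/4}$, in contrast to the usual $|\eps|^{1/2}$.

\section*{Conclusion}

The amplitude equation for ridges on a deep magnetic fluid is local only at lowest order. At the next order it contains the term $4\eta^2A\,|D||A|^2$, and at the tricritical point this term belongs to the leading balance (\ref{tri}), which we have justified with an error bound. Because $23<25$, it reverses the conclusions of the local theory. Periodic ridges are unstable outside a bounded region, the flat surface becomes metastable below threshold on both sides of $\mur\approx3.535$, and solitary ridges exist although the cubic and quintic terms both saturate.

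Stability inside the ellipse (\ref{balloon}) has been shown only for the amplitude equation. We have not addressed uniqueness or stability of the solitary ridges, and our estimates do not tell how far below $\mur\approx3.535$ the hard onset extends. Since the margin is narrow, it would be of interest to see how it changes for a nonlinear magnetization law.

\end{document}
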